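\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the geometric conditions for stability in one-dimensional variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lessinnes and Goriely showed that, for a class of one-dimensional functionals, the stability of a stationary function can be read from the crossings of its phase-plane trajectory with certain lines. We give a short proof that uses neither eigenvalues nor conjugate point theory. The trajectory is cut at its turning points, and the index of each piece is found from the signs of two slopes. A piece of positive index yields an explicit destabilising perturbation. A piece of negative index must be the whole trajectory, and the second variation is then a sum of squares. The same two computations give the conditions for fixed ends and decide the case that the original criteria left inconclusive.
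\end{abstract}

\section{Introduction}

The equilibria of a conservative system are the stationary points of its energy, and the stable ones are its local minima. When the state is a function $\theta(s)$ of one variable, the equilibria are found by solving a boundary value problem. Recognising the minima among them is harder, since the second variation must be tested against infinitely many perturbations.

The answer depends on how the ends are held. Fixed ends are covered by Jacobi's conjugate point test~\cite{GF}, which Manning~\cite{Man} adapted to free ends. For an energy made of a quadratic term in $\theta'$ and a potential $V(\theta)$, Lessinnes and Goriely~\cite{LG} turned these tests into counting rules in the phase plane. Their central theorem concerns free ends: a solution is stable if it crosses more maxima than minima of $V$, and unstable if it crosses more minima than maxima. The proof follows the eigenvalues of a Sturm--Liouville operator as the interval grows, finds the direction in which they cross zero from a formula of Dauge and Helffer~\cite{DH}, and then glues together estimates on two subintervals.

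Two later works shorten parts of this analysis. Batista~\cite{Bat} treated the pendulum potential with $\theta'>0$ and obtained stability by completing a square, but relied on~\cite{LG} for instability. Quittner~\cite{Qui} proved a Jacobi test for general Lagrangians with free ends, by following the infimum of the second variation over growing subintervals. He also re-examined the rod problem of~\cite{LG} by means of fields of extremals.

Our aim is to prove the counting rules directly, for every potential allowed in~\cite{LG}. We use two classical identities, each verified by one differentiation. The first is Jacobi's transformation of the second variation~\cite{GF}. It is the identity used by Batista, and a similar sign condition at the ends is reported in~\cite[Section~3]{Qui}. The second describes the perturbation of a truncated Jacobi field. This device comes from the classical proofs of Jacobi's necessary condition and also appears in~\cite[Section~3]{Qui}. The use of $\theta'$ to detect instability is familiar from reaction--diffusion equations~\cite{CH,Mat}, as is the link between flight times and stability~\cite{Sch}. What we add is a decomposition of the index over the monotone pieces of $\theta$. It shows at once which identity applies, and on which piece.

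We begin with the definitions and the list of results, and then derive the two identities. Fixed and free ends are treated in turn, and an application follows. The central theorem, Theorem~\ref{thm-J}, depends only on Section~\ref{sec-var}.

\section{Problem statement and summary of results}

Consider the functional
\begin{equation}
\mathscr E[\theta]=\int_a^b\Big(\frac{(\theta'-A)^2}{2}-V(\theta)\Big)\dd s ,
\end{equation}
where $A\in\mathbb R$ and $V$ is a $C^2$ function whose derivatives $V_\theta$ and $V_{\theta\theta}$ have no common zero. Its \emph{stationary functions} are the solutions of
\begin{equation}\label{EL}
\theta''+V_\theta(\theta)=0,\qquad
\begin{cases}
\theta(a)=T_a,\ \theta(b)=T_b&\text{for fixed ends }(X=D),\\
\theta'(a)=\theta'(b)=A&\text{for free ends }(X=N).
\end{cases}
\end{equation}
They are of class $C^3$ and conserve the pseudo-energy $E=\theta'^2/2+V(\theta)$. As in the theorems of~\cite{LG}, $\theta$ is not constant. By uniqueness for~(\ref{EL}), $\theta'$ and $\theta''$ then have no common zero. The zeros of $\theta'$, called \emph{turning points}, are therefore simple and finite in number.

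Perturbations are taken in $\mathcal H^D=H^1_0(a,b)$ for fixed ends and in $\mathcal H^N=H^1(a,b)$ for free ends. The second variation at $\theta$ is
\begin{equation}
Q[\tau]=\int_a^b\big(\tau'^2+f\tau^2\big)\dd s,\qquad f(s)=-V_{\theta\theta}(\theta(s)).
\end{equation}

\begin{definition}
The function $\theta$ is \emph{stable} if there is $k>0$ such that $Q[\tau]\ge k\|\tau\|_\infty^2$ for all $\tau\in\mathcal H^X$. It is \emph{unstable} if $Q[\tau]<0$ for some $\tau\in\mathcal H^X$.
\end{definition}

We check in Section~\ref{sec-var} that these properties imply, respectively, local minimality and its failure in the sense of~\cite{LG}.

In the phase plane, a \emph{min-boundary} is a vertical line through a local minimum of $V$, and a \emph{max-boundary} is one through a local maximum. The two indices of~\cite{LG} are
\begin{align*}
I&=\#\{s\in[a,b]:\theta'(s)=0\},\\
J&=\#\{s\in[a,b]:V_\theta(\theta(s))=0,\ V_{\theta\theta}(\theta(s))>0\}\\
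&\qquad-\#\{s\in[a,b]:V_\theta(\theta(s))=0,\ V_{\theta\theta}(\theta(s))<0\}.
\end{align*}

When $I=1$, let $L(e)$ be the time that the neighbouring solution of pseudo-energy $e$ takes to travel from $T_a$ to $T_b$ by way of its turning point, and put $\alpha=L'(E)$. If the turning point of $\theta$ is $a$ or $b$, then $L$ is defined only for $e\ge E$ and increases like $\sqrt{e-E}$, so that $\alpha=+\infty$. For free ends, put
\begin{equation}
\xi=\theta'\,V_\theta(\theta)=-\theta'\theta'',\qquad \beta=\xi(a)-\xi(b).
\end{equation}

The results are collected in Table~\ref{tab}. Theorems~\ref{thm-I}--\ref{thm-beta} are those of~\cite{LG}, with the same numbers. There is one necessary change. Theorem~1 of~\cite{LG} also asserts non-minimality when the only turning points are $a$ and $b$, and Appendix~\ref{app} shows that this can fail. Theorem~\ref{thm-zero} supplies a positive threshold $\beta_*$ for the case $J=0$, which~\cite{LG} leaves open when $\beta>0$.

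\begin{table}[ht]
\centering
\begin{tabular}[t]{|l|l|}
\hline
\multicolumn{2}{|c|}{Fixed ends}\\ \hline
$I=0$&stable\\
$I=1$, $\alpha>0$&stable\\
$I=1$, $\alpha<0$&unstable\\
$I\ge2$&unstable\\ \hline
\end{tabular}
\qquad
\begin{tabular}[t]{|l|l|}
\hline
\multicolumn{2}{|c|}{Free ends}\\ \hline
$J<0$&stable\\
$J=0$, $\beta>\beta_*$&stable\\
$J=0$, $\beta<\beta_*$&unstable\\
$J>0$&unstable\\ \hline
\end{tabular}
\caption{The stability conditions. For $I\ge2$, some turning point must lie in $(a,b)$. For free ends, $V_\theta(\theta)\neq0$ at $s=a,b$, as in~\cite{LG}.}
\label{tab}
\end{table}

\section{The second variation}\label{sec-var}

Since $\theta$ is stationary and the term in $\theta'$ is quadratic, Taylor's formula for $V$ gives
\[
\mathscr E[\theta+\tau]=\mathscr E[\theta]+\tfrac12Q[\tau]+o\big(\|\tau\|_\infty^2\big)
\qquad\text{as }\|\tau\|_\infty\to0,\ \tau\in\mathcal H^X .
\]
A stable $\theta$ is thus a strict local minimum for the uniform norm, hence also for the $C^1$ norm and along every admissible direction.

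If $\theta$ is unstable, then $\mathscr E[\theta+\epsilon\tau]<\mathscr E[\theta]$ for some $\tau$ and all small $\epsilon\ne0$. This $\tau$ can be taken smooth and constant near $a$ and $b$, so that it belongs to the perturbation classes of~\cite{LG}. Indeed, $Q$ is continuous on $H^1$, and such functions are dense in $\mathcal H^X$. For $X=D$ use $C_c^\infty(a,b)$; for $X=N$ approximate $\tau'$ in $L^2$ by elements of $C_c^\infty(a,b)$ and integrate.

A \emph{Jacobi field} is a solution of $h''=fh$ on $[a,b]$. Differentiating~(\ref{EL}) shows that $\theta'$ is one. We write $[g]_c^d=g(d)-g(c)$.

\begin{lemma}\label{lem-pos}
Let $h$ be a Jacobi field with no zero in $[a,b]$. Then $\theta$ is stable for fixed ends. If moreover $h(a)h'(a)<0<h(b)h'(b)$, it is stable for free ends.
\end{lemma}

\begin{proof}
Write $\tau=hv$. Then $\tau'^2+f\tau^2=h^2v'^2+(hh'v^2)'$, so
\begin{equation}\label{square}
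Q[\tau]=\int_a^bh^2v'^2\dd s+\big[hh'v^2\big]_a^b .
\end{equation}
In both cases this is at least a fixed positive multiple of $v(a)^2+\|v'\|_{L^2}^2$. The claim follows from $\|\tau\|_\infty\le\|h\|_\infty\big(|v(a)|+\sqrt{b-a}\,\|v'\|_{L^2}\big)$.
\end{proof}

\begin{lemma}\label{lem-neg}
Let $h$ be a Jacobi field, and let $\bar h$ equal $h$ on $[c,d]\subset[a,b]$ and $0$ elsewhere. Suppose that $\bar h\in\mathcal H^X$, that $[hh']_c^d\le0$, and that $[h'\phi]_c^d\ne0$ for some $\phi\in\mathcal H^X$. Then $\theta$ is unstable.
\end{lemma}

\begin{proof}
For any $g\in H^1$ we have $h'g'+fhg=(h'g)'$. Taking $g=h$ and $g=\phi$ gives
\[
Q[\bar h+t\phi]=[hh']_c^d+2t\,[h'\phi]_c^d+t^2Q[\phi],
\]
which is negative for small $t$ of the appropriate sign.
\end{proof}

\section{Dirichlet boundary conditions}

Suppose that a non-zero Jacobi field $h$ has zeros $c<d$, at least one of which lies in $(a,b)$. Choose $\phi\in\mathcal H^D$ equal to $1$ at that zero and to $0$ at the other. The zeros of $h$ are simple, so Lemma~\ref{lem-neg} applies and $\theta$ is unstable. We call this the \emph{two-zero test}.

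\begin{theorem}\label{thm-I}
Let $\theta$ be stationary with fixed ends. If $I=0$, it is stable. If $I\ge2$ and some turning point lies in $(a,b)$, it is unstable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-pos}, respectively the two-zero test, to $h=\theta'$.
\end{proof}

\begin{theorem}\label{thm-alpha}
Let $\theta$ be stationary with fixed ends and $I=1$. It is stable if $\alpha>0$ and unstable if $\alpha<0$.
\end{theorem}

\begin{proof}
Let $c$ be the turning point. If $c=a$ we reverse the direction of $s$, so we may assume $c>a$. For $e$ near $E$, let $\Theta(s,e)$ be the solution of pseudo-energy $e$ that leaves $T_a$ at $s=a$ in the same direction as $\theta$. By differentiable dependence on initial data, $w=\partial_e\Theta(\cdot,E)$ is a Jacobi field with $w(a)=0$. Differentiating $\Theta'^2/2+V(\Theta)=e$ with respect to $e$ gives
\[
\theta'w'-\theta''w=1 .
\]
Hence $w(c)\ne0$, and the ratio $r=w/\theta'$ satisfies $r'=\theta'^{-2}>0$ away from $c$. In particular $r\ge0$ on $[a,c)$. If $c=b$, the field $w+\theta'$ has no zero and Lemma~\ref{lem-pos} gives stability.

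If $c<b$, the relation $\Theta(a+L(e),e)=T_b$ determines $L$ by the implicit function theorem, and differentiating it gives $r(b)=-\alpha$. Thus $r$ increases from $-\infty$ to $-\alpha$ on $(c,b]$. For $\alpha>0$, the field $w+\frac\alpha2\theta'$ has no zero and Lemma~\ref{lem-pos} applies. For $\alpha<0$, the field $w$ vanishes at $a$ and in $(c,b)$, and the two-zero test applies.
\end{proof}

\section{Neumann boundary conditions}

Throughout this section, $\theta$ is stationary with free ends and $V_\theta(\theta)\ne0$ at $s=a$ and $s=b$.

\begin{theorem}\label{thm-J}
If $J>0$, then $\theta$ is unstable. If $J<0$, then $\theta$ is stable.
\end{theorem}

\begin{proof}
The turning points cut $[a,b]$ into closed intervals, which we call \emph{laps}. On a lap $[c,d]$, the speed $p=|\theta'|$ agrees with one of the Jacobi fields $\pm\theta'$, and
\[
p'=\mp V_\theta(\theta),\qquad p''=-V_{\theta\theta}(\theta)\,p .
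\]
Here derivatives at $c$ and $d$ are taken from within the lap. The slope $p'$ is non-zero at $c$ and $d$, each of which is $a$, $b$ or a turning point. Inside the lap $p>0$, so $p'$ passes from $+$ to $-$ at each min-boundary, passes from $-$ to $+$ at each max-boundary, and has no other zero. Therefore
\begin{equation}\label{laps}
J=\sum_{\text{laps }[c,d]}\frac{\sgn p'(c)-\sgn p'(d)}{2}.
\end{equation}

If $J>0$, some lap has $p'(c)>0>p'(d)$. Then $[pp']_c^d\le0$ and $[p']_c^d<0$. The extension of $p$ by zero outside this lap lies in $\mathcal H^N$, because $p$ vanishes at turning points. Lemma~\ref{lem-neg} with $\phi=1$ gives instability.

If $J<0$, some lap has $p'(c)<0<p'(d)$. Since $p\ge0$, this excludes both $p(c)=0$ and $p(d)=0$. The lap is therefore all of $[a,b]$, and $p$ has no zero. Lemma~\ref{lem-pos} with $h=p$ gives stability.
\end{proof}

The destabilising perturbation is explicit: it is the speed on one lap, extended by zero, plus a small positive constant.

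\begin{corollary}\label{cor}
If $\theta$ has a turning point, then $J>0$ and $\theta$ is unstable.
\end{corollary}

\begin{proof}
Since $\theta'(a)=\theta'(b)$ and the zeros of $\theta'$ are simple, there are at least two turning points. A lap joining two of them contributes $1$ to~(\ref{laps}). No lap contributes $-1$, by the last paragraph of the previous proof.
\end{proof}

\begin{theorem}\label{thm-beta}
If $\beta\le0$, then $\theta$ is unstable.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-neg} on $[a,b]$ with $h=\theta'$ and $\phi=s-a$. Here $[hh']_a^b=\beta$ and $[h'\phi]_a^b=(b-a)\,\theta''(b)\ne0$.
\end{proof}

This completes the proof of the criteria of~\cite{LG}. The case $J=0$ can be taken further. By Corollary~\ref{cor} there is then a single lap, on which $p>0$. Since $\xi=-pp'$, formula~(\ref{laps}) gives $\xi(a)\xi(b)>0$. Define
\[
R=\int_a^b\frac{\dd s}{\theta'^2},\qquad \beta_*=R\,\xi(a)\,\xi(b)>0 .
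\]
The next statement is an explicit form, for this functional, of a free-end Jacobi test such as that of~\cite{Qui}.

\begin{theorem}\label{thm-zero}
Let $J=0$. Then $\theta$ is stable if $\beta>\beta_*$ and unstable if $\beta<\beta_*$.
\end{theorem}

\begin{proof}
Take $h=\theta'$ in~(\ref{square}) and put $x=v(a)$, $y=v(b)$. By the Cauchy--Schwarz inequality,
\[
Q[\theta'v]\ge q(x,y)=\frac{(y-x)^2}{R}+\xi(a)x^2-\xi(b)y^2 .
\]
Equality holds, for any given $x$ and $y$, when $v'=(y-x)/(R\theta'^2)$. The form $q$ has determinant $(\beta-\beta_*)/R$, and $q(1,1)=\beta$. If $\beta<\beta_*$, it takes negative values, and so does $Q$.

If $\beta>\beta_*$, then $q$ is positive definite, and remains so when $1/R$ is replaced by $(1-\delta)/R$ for a small $\delta>0$. Hence $Q[\theta'v]\ge\delta\int_a^b\theta'^2v'^2\dd s+kx^2$ for some $k>0$, and we conclude as in Lemma~\ref{lem-pos}.
\end{proof}

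\section{Application}

The weighted, intrinsically curved rod of~\cite{LG} corresponds to $V=-M\cos\theta$ on $[0,1]$, with free ends and $M,A>0$. Consider an equilibrium with $\sin\theta(0)\ne0$. Conservation of $E$ gives $\sin\theta(1)=\pm\sin\theta(0)$. Thus $\beta=AM\big(\sin\theta(0)-\sin\theta(1)\big)$ is positive only when
\begin{equation}\label{rod}
\sin\theta(0)>0>\sin\theta(1).
\end{equation}
If~(\ref{rod}) holds and $\theta'$ has no zero, then~(\ref{laps}) gives $J=-1$ and the equilibrium is stable. Every other such equilibrium is unstable, by Theorem~\ref{thm-beta} or Corollary~\ref{cor}.

For less symmetric potentials, both outcomes of Theorem~\ref{thm-zero} occur with $\beta>0$. Suppose that $\theta_1<\theta_2$, $V(\theta_1)=V(\theta_2)$ and $V_\theta(\theta_1)>V_\theta(\theta_2)>0$. Let $\theta$ run from $\theta_1$ to $\theta_2$ with initial speed $A$, and let $b-a$ be the time taken. This is possible for $A$ above a value $A_0>0$, at which the trajectory stalls on a maximum of $V$. We have $J=0$ and $\beta>0$, and $\beta/\beta_*$ is a constant multiple of $1/(AR)$. As $A\to A_0$ we have $R\to\infty$, and $\theta$ is unstable. As $A\to\infty$ we have $R=O(A^{-3})$, and $\theta$ is stable.

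\section{Conclusion}

The index $J$ counts the local maxima of the speed minus its positive local minima, and the speed solves the Jacobi equation on each lap. The sign of $J$ therefore selects either a lap that provides a negative direction, or a positive Jacobi field on the whole interval. This proves the main theorem of~\cite{LG} from two integrations by parts, with no spectral information. The equalities $\alpha=0$ and $\beta=\beta_*$, and the case discussed in the appendix, are degenerate and are not decided by the second variation.

\appendix

\section{Turning points at both ends}\label{app}

Suppose that the ends are fixed and that $a$ and $b$ are the only turning points. Then $\theta'\in\mathcal H^D$ and $Q[\theta']=[\theta'\theta'']_a^b=0$, so $Q$ is not positive definite. Nevertheless $\theta$ may be a strict minimum.

Take $A=0$, $[a,b]=[-\pi/2,\pi/2]$ and
\[
V(\theta)=\tfrac12\theta^2-W(\theta),\qquad W(\theta)=\max(|\theta|-1,0)^3 .
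\]
This potential is $C^2$ and all zeros of $V_\theta$ are simple. The function $\theta=\sin s$ is stationary with $I=2$. For $\tau\in\mathcal H^D$,
\[
\mathscr E[\theta+\tau]-\mathscr E[\theta]
=\frac12\int_a^b(\tau'^2-\tau^2)\dd s+\int_a^bW(\theta+\tau)\dd s .
\]
By Wirtinger's inequality the first term is non-negative and vanishes only for $\tau=\kappa\cos s$. The second term is non-negative. It is positive for $\tau=\kappa\cos s$ with $\kappa\ne0$, because $|\theta+\tau|$ then reaches $\sqrt{1+\kappa^2}>1$. So $\theta$ is the unique global minimiser, and this case must be excluded from Theorem~\ref{thm-I}.

\end{document}
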